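# Proving the Connection between Topological Anderson and Mott Insulators in a Quasiperiodic Fermionic Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that the topological Anderson and Mott insulators of a quasiperiodic fermionic ladder belong to one gapped phase. We prove this in the thermodynamic limit for Zeeman fields slightly above the clean critical value. More generally, for weak interaction $U$ we locate the first phase boundary with error $O(U^2)$ and no fitted parameter, including its strongly disordered part. Outside a strip of that width, we determine the Berry phase and show that the many-body gap is at least proportional to the distance from the boundary. Weak repulsion enlarges the topological phase at every point of this boundary. The proof rests on a stability theorem that needs no translation invariance and allows interactions of the order of the square root of the one-body gap.

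***Introduction.—*** Disorder can turn a trivial band insulator into a topological Anderson insulator (TAI) [1]. Interactions can do the same, and the result is called a topological Mott insulator (TMI) [2]. Zhang, Tang, Zhang, Zhang and Zhu [3] put both mechanisms into one ladder. They reported that the TAI and TMI are joined by a gapped disordered correlated topological insulator (DCTI). Their evidence was numerics on interacting systems of up to 48 sites, together with a mean-field and self-consistent Born approximation containing a numerically determined coefficient. Later studies of interacting TAIs also rely on numerics or mean-field theory [4].

Existing theorems do not settle the question. Gap-stability results [5,6] show that an interaction small compared with the one-body gap leaves the phase unchanged, so a TMI lies outside their range. Constructive renormalization reaches the critical lines of the translation-invariant Haldane–Hubbard model [7]. It also treats weak quasiperiodic modulations of the interacting Aubry–André chain and the Ising model [8]. Those results resolve criticality more finely than we do, but they concern other models with zero or small modulation. Does the TAI–TMI connection survive in the thermodynamic limit? Where is the interacting boundary when the disorder is strong?

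In this Letter, we answer both questions at weak coupling for the model of Ref. [3]. Our main results are: (i) For Zeeman fields slightly above the clean threshold, an explicit path with a size-independent gap joins the TMI to the TAI. (ii) For a wide range of Zeeman fields, including that of Ref. [3], disorder and repulsion together induce a DCTI where neither does so alone. (iii) One formula gives the boundary up to $O(U^2)$, without expanding in the disorder. Complete proofs are in the Supplemental Materials (SM).

***Model and phase diagram.—*** We study $N=L$ fermions on a ring of $L$ sites, with

$$
\begin{aligned}
H={}&-t\sum_j(c^\dagger_{j\uparrow}c_{j+1\uparrow}-c^\dagger_{j\downarrow}c_{j+1\downarrow}+\mathrm{H.c.})
+t_s\sum_j(c^\dagger_{j\uparrow}c_{j+1\downarrow}-c^\dagger_{j\downarrow}c_{j+1\uparrow}+\mathrm{H.c.})\\
&+\sum_j m_j(n_{j\uparrow}-n_{j\downarrow})+U\sum_{j\sigma}n_{j\sigma}n_{j+1\sigma}.
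\end{aligned}\tag{1}
$$

Here $m_j=m_z+W\cos(2\pi\alpha j+\varphi)$ and $0<t_s\le t$, with $t$ the energy unit. The frequency $\alpha$ is Diophantine. The thermodynamic limit is taken along any sequence of lengths with $\mathrm{dist}(L\alpha,\mathbb Z)\to0$, such as Fibonacci lengths for $\alpha=(\sqrt5-1)/2$.

We put a twist $\theta$ on the bond $(L,1)$. The gap above the ground state $\Psi(\theta)$ is $\Delta_g$, and the Berry phase is

$$
\gamma=\frac1\pi\oint d\theta\,\langle\Psi|i\partial_\theta\Psi\rangle \bmod 2 .
$$

In the eigenbasis of $\sigma_x$, the one-body Hamiltonian is

$$
h=\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix},\qquad q=m_j-aT-bT^{-1},\tag{2}
$$

where $a=t+t_s$, $b=t-t_s$ and $(Tu)_j=u_{j+1}$. The associated almost Mathieu operator is

$$
h_{\rm AM}=W\cos(2\pi\alpha j+\varphi)-\sqrt{ab}\,(T+T^{-1}).
$$

Let $\mathcal N_W$ be its integrated density of states and $-E_*(W)$ the bottom of its spectrum. For $0\le W<2a$, the noninteracting critical field $m_c(W)>E_*(W)$ is the unique solution of

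$$
\int\ln(m_c+E)\,d\mathcal N_W(E)=\ln a .\tag{3}
$$

This is the known zero-mode Lyapunov criterion [9]. The interaction shifts it by a coefficient $\kappa(W)$, given in Eq. (7) below.

**Theorem 1.** *The function $\kappa$ is analytic and strictly positive on $[0,2a)$. Let $\mathcal K$ be a compact set of pairs $(m_z,W)$ with $0\le W<2a$ and $m_z>E_*(W)$. There are $U_0>0$ and $C$ with the following property. Suppose $(m_z,W)\in\mathcal K$, $|U|\le U_0$, and*

$$
\mu=m_z-m_c(W)-\kappa(W)U\tag{4}
$$

*is nonzero with $|\mu|\ge CU^2$. Then on all sufficiently long rings, for all $\varphi$ and $\theta$, the ground state is unique and*

$$
\Delta_g\ge|\mu|/C,\qquad \gamma=1\ \text{ for }\mu<0,\qquad \gamma=0\ \text{ for }\mu>0 .
$$

*The required length depends on the parameters only through $\mathcal K$ and a lower bound on $|\mu|$.*

Three remarks fix the scope. i) Since $\gamma$ is quantized, any path across the excluded strip meets a ground-state degeneracy at some twist. We do not resolve the transition inside the strip, or the second transition near $W=2a$. ii) The constant $U_0$ is not computed. We therefore do not prove the connection at the values $m_z=3$, $U\gtrsim1.14$ simulated in Ref. [3]. iii) Quasiperiodicity matters. Take $m_j$ independent and uniform in $[m_z-W,m_z+W]$, with $m_z>2t$ and $U=0$. If $m_z-W>2t$, then $q+q^\dagger>0$ and the system is trivial. Otherwise arbitrarily long stretches with $m_j\approx2t$ close the gap, a standard rare-region effect (see also Ref. [10]). The gapped connection thus does not extend to that random model.

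***TMI and TAI in two limits.—*** Both $m_c$ and $\kappa$ are even in $W$, and the SM gives

$$
m_c=2t+c_2W^2+O(W^4),\qquad c_2=\frac{t}{8(t^2\sin^2\pi\alpha+t_s^2\cos^2\pi\alpha)},\tag{5}
$$

$$
\kappa=\kappa_0+O(W^2),\qquad \kappa_0=\frac2\pi\int_0^\pi\frac{t\sin^3x\,dx}{\sqrt{t^2\sin^2x+t_s^2\cos^2x}} .\tag{6}
$$

Let $m_z=2t+\epsilon$ with small $\epsilon>0$, so that the clean noninteracting ladder is trivial. At $W=0$ a TMI, in the sense of Ref. [3], appears at $U\approx\epsilon/\kappa_0$. At $U=0$ a TAI appears at $W\approx\sqrt{\epsilon/c_2}$.

For $t_s=t$, one has $\kappa_0=2/\pi+2/(3\pi)$. The second term comes from exchange, which the decoupling of Ref. [3] omits. Extrapolating the leading terms of Eqs. (5) and (6) to $m_z=3$, $t_s=0.95$ and the golden mean gives $U_c\approx1.17$ and $W_c\approx2.81$. The reported values are $1.14$ and $2.8$ [3].

***DCTI and topological phase transitions.—*** At weak disorder, the two mechanisms enter only through $J=\kappa_0U+c_2W^2$.

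**Corollary 1.** *There are $J_0>0$ and $C$ such that the following holds for $m_z=2t+\epsilon$ with $\epsilon>0$ small enough. If $U,W\ge0$, $J\le J_0$ and $|J-\epsilon|\ge C\epsilon^2$, then on long rings $\Delta_g\ge|J-\epsilon|/C$. The Berry phase is $1$ for $J>\epsilon$ and $0$ for $J<\epsilon$. In particular, the arc*

$$
\kappa_0U+c_2W^2=2\epsilon
$$

*joins the TMI to the TAI at fixed $m_z$, with $\gamma=1$ and $\Delta_g\ge\epsilon/C$ throughout.*

*Proof.* Equations (4)–(6) give $\mu=\epsilon-J+O(J^2)$, and $U^2=O(J^2)$. For $\epsilon\le J_0$,

$$
J^2\le2\epsilon^2+2(J-\epsilon)^2\le(2/C+2J_0)|J-\epsilon| .
$$

For large $C$ and small $J_0$, Theorem 1 therefore applies. ∎

**Corollary 2.** *For each $2t<m_z<2a$ there is a unique $W_c>0$ with $m_c(W_c)=m_z$. A weak interaction moves this threshold to*

$$
W_c-\frac{\kappa(W_c)}{m_c'(W_c)}\,U+O(U^2),\qquad \frac{\kappa(W_c)}{m_c'(W_c)}>0 .
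$$

*For every small $U>0$ there is thus an interval of $W$ in which $(U,W)$ is gapped and topological, while $(U,0)$ and $(0,W)$ are gapped and trivial.*

*Proof.* The SM shows that $m_c'(W)>0$ for $W>0$ and that $m_c(W)>W$. This gives $W_c$. Expand Eq. (4) around $W_c$ and apply Theorem 1. ∎

Corollary 2 includes $m_z=3$, $t_s=0.95$. We also find that at $U=0$ the magnetization per site is continuous across the transition (SM, Sec. B). The jump extrapolated for that case in Ref. [3] does not survive the thermodynamic limit.

***Unified analysis of phase boundaries.—*** Work on the infinite chain at $m_z=m_c(W)$, and call the operators in Eq. (2) $h_c$ and $q_c$. There are positive quasiperiodic zero modes, $q_c\psi=0$ and $q_c^{\mathsf T}\chi=0$. Put $O=q_c(q_c^{\mathsf T}q_c)^{-1/2}$ and $S=(O+O^{\mathsf T})/2$. Define a symmetric tridiagonal matrix $M$ by

$$
M_{jj}=-\tfrac12(S_{j-1,j-1}+S_{j+1,j+1}),\qquad M_{j,j+1}=\tfrac12S_{j,j+1}.
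$$

The Hartree–Fock self-energy is $U\sigma_z\otimes M$, and it changes $q$ to $q+UM$. With $\langle\cdot\rangle$ the average over $\varphi$,

$$
\kappa(W)=-\frac{\langle\chi_0(M\psi)_0\rangle}{\langle\chi_0\psi_0\rangle}.\tag{7}
$$

Mean-field shifts of this kind are familiar for clean Creutz ladders [11]. The difficulty is to control the remainder, because the gap that Hartree–Fock theory opens in the TMI is itself only of order $U$.

Let $V=\sum_{j\sigma}(n_{j\sigma}-\frac12)(n_{j+1\sigma}-\frac12)$. Replacing the interaction in Eq. (1) by $UV$ changes $H$ by a constant at fixed $N$, and we do so from now on. Let ${:}V{:}_P$ be the quartic part of $V$, Wick ordered with respect to the one-body density matrix $P$. Write $\|\cdot\|_*$ for the largest absolute row or column sum of a matrix.

**Theorem 2.** *For every $K$ there is $C$, independent of $L$, with the following property. Let $h$ be a Hermitian nearest-neighbor one-body operator on the ring, with $\|h\|\le K$ and no spectrum in $(-\Delta,\Delta)$, where $\Delta>0$. Suppose that*

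$$
\|u\|_\infty^2\le K\|u\|\,\|hu\|\quad\text{for all }u .\tag{8}
$$

*Let $P$ be the Fermi projector of $h$, and let $w$ be Hermitian. If $U^2+\|w\|_*\le\Delta/C$, then $c^\dagger(h+w)c+U\,{:}V{:}_P$ has a unique ground state in Fock space, with gap at least $\Delta/4$.*

Condition (8) says that low-energy states are spread out, which is why $U$ may be of order $\sqrt\Delta$. We verify it by factorizing $q+UM$ exactly into a clean chain and two bounded invertible factors. The resulting gap is of order $|\mu|$, and Theorem 1 follows.

***Proposed detections.—*** The boundary can be located by a charge pump, in the spirit of Ref. [3]. Add $\nu\sum_j(c^\dagger_{j\uparrow}c_{j\downarrow}+\mathrm{H.c.})$ to $H$, and vary $m_z$ and $\nu$ so that $(\mu,\nu)=R(\cos\phi,\sin\phi)$.

**Corollary 3.** *Fix $0\le W<2a$. There is $C$ such that, for $R>0$ with $CU^2\le R\le1/C$, long rings have a gap of at least $R/C$ throughout the cycle. The ground-state Chern number on the $(\theta,\phi)$ torus is $\pm1$.*

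An adiabatic cycle thus pumps one particle, averaged over the twist [12]. The cycle can be much smaller than the interaction-induced shift $\kappa U$, so it can measure $\kappa(W)$.

***Conclusion.—*** At weak coupling, the TAI, DCTI and TMI of the quasiperiodic ladder form a single gapped phase whose boundary is $m_z=m_c(W)+\kappa(W)U+O(U^2)$. The critical behavior inside the remaining strip, and the connection at interactions comparable to the bandwidth, are left open.

---

## Supplemental Materials

Constants $C$ may change from line to line and never depend on $L$, $\varphi$ or $\theta$. The index $x=(j,\sigma)$ labels the basis vectors $e_x$.

### A. Factorization of the one-body Hamiltonian

We identify a $2\pi$-periodic function $f$ with the sequence $f_j=f(\varphi+2\pi\alpha j)$, and write $f_\pm=f(\cdot\pm2\pi\alpha)$.

For $m_z>E_*$, let $1/r(\varphi)$ be the $00$ entry of the inverse of $h_{\rm AM}+m_z$ restricted to $j\le0$. It is positive and analytic in a strip around the real axis. With $m=m_z+W\cos\varphi$, the Schur complement formula gives $r=m-ab/r_-$.

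The ratio of the determinants of $h_{\rm AM}+m_z$ on $[1,j]$ and $[1,j-1]$ approaches $r_j$ as $j\to\infty$. Therefore

$$
\langle\ln r\rangle=\int\ln(m_z+E)\,d\mathcal N_W(E).
$$

This increases strictly to infinity with $m_z$. By the Thouless formula and Ref. [13], for $E'$ in the spectrum,

$$
\int\ln|E-E'|\,d\mathcal N_W(E)=\ln\max(\sqrt{ab},W/2).
$$

For $b=0$ this is elementary. It follows that Eq. (3) has a unique solution when $W<2a$. It also follows that $\langle\ln r\rangle>\ln\sqrt{ab}\ge\ln b$ for all $m_z>E_*$.

**Lemma 1.** *Fix $m_z>E_*(W)$ and a sufficiently narrow strip. Perturb the three coefficients $m,a,b$ of $q$ by small periodic functions that are bounded and analytic in the strip and real on the real axis. Then*

$$
q=B(\lambda-T)\psi^{-1},\qquad B=(1-sT^{-1})\,a\psi_+ ,\tag{S1}
$$

*where $\lambda>0$ is a number and $\psi>0$. The functions $s,\psi$ are analytic in half the strip. They and $\lambda$ depend analytically on the coefficients. The operators $B^{\pm1}$ and $\psi^{\pm1}$ are bounded in $\|\cdot\|_*$.*

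*Proof.* We solve $r=m-ba_-/r_-$ near the unperturbed solution. The linearization in $r$ is $1-(ba_-/r_-^2)T^{-1}$.

At the unperturbed point, $\ln(ab/r^2)$ and $\ln(b/r)$ have negative means, unless $b=0$, when both ratios vanish. By unique ergodicity there is an $n$ such that any product of $n$ consecutive values of either ratio has modulus below $1/2$. This persists in a narrow strip and under small perturbations. The linearization is thus invertible, and the analytic implicit function theorem gives $r$.

Set

$$
s=b/r_-,\qquad \ln\lambda=\langle\ln(r/a)\rangle,\qquad \ln\psi_+-\ln\psi=\ln(r/a)-\ln\lambda,
$$

with $\langle\ln\psi\rangle=0$. Since $\alpha$ is Diophantine, Fourier series solve the last equation by a bounded linear map into functions on half the strip.

Multiplying out gives $q=(1-sT^{-1})(r-aT)$ and $(r-aT)\psi=a\psi_+(\lambda-T)$. The product bound makes the Neumann series for $(1-sT^{-1})^{-1}$ converge in $\|\cdot\|_*$. ∎

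All bounds are locally uniform in $(m_z,W)$, hence uniform on compact sets. Without the perturbation, $\lambda-1$ has the sign of $m_z-m_c$.

At $m_z=m_c$, the zero modes are $\psi$ and $\chi=(B^{\mathsf T})^{-1}\mathbf 1$. The latter is positive because $s\ge0$. Vary Eq. (S1) and pair it with $\chi$ and $\psi$. The variation of $B$ drops out because $(1-T)\mathbf 1=0$. The variation of $\psi$ drops out because $\langle(1-T)f\rangle=0$. Hence, for $q=q_c+q'$,

$$
\lambda=1+\langle\chi_0(q'\psi)_0\rangle+O(\|q'\|^2),\tag{S2}
$$

where $\|q'\|$ is the supremum of its coefficients in the strip. In particular $\partial\lambda/\partial m_z>0$, so $m_c$ is analytic in $W$.

### B. Local bounds and regularity of the Fermi projector

Equation (S1) reads $h=\mathcal Dh_\lambda\mathcal D^\dagger$. Here $\mathcal D=\mathrm{diag}(B,\psi^{-1})$, and $h_\lambda$ is the clean operator with $q=\lambda-T$.

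**Lemma 2.** *On the chain or a twisted ring, suppose that $\mathcal D^{\pm1}$ are bounded in $\|\cdot\|_*$ and that $\lambda$ lies in a compact subset of $(0,\infty)$. Then*

$$
\|hu\|\ge|\lambda-1|\,\|u\|/C,\qquad \|u\|_\infty^2\le C\|u\|\|hu\|+C\|u\|^2/L .
$$

*The last term is absent on the chain.*

*Proof.* For a scalar sequence $v$,

$$
\|(\lambda-T)v\|^2=(\lambda-1)^2\|v\|^2+\lambda\|(1-T)v\|^2,
$$

and the same holds with $T^{-1}$. Summing the increments of $|v_j|^2$ gives

$$
\|v\|_\infty^2\le\|v\|^2/L+2\|v\|\|(1-T)v\| .
$$

Apply both facts to the two components of $\mathcal D^\dagger u$. ∎

Thus Eq. (8) holds on the chain, even at criticality. It also holds on rings whose gap exceeds $1/L$. That bounded $\ln\psi$ preserves clean critical behavior is known from the Ising chain [14].

Equation (8) implies that $h$ has no kernel. With $G(\omega)=(h-i\omega)^{-1}$, it also gives

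$$
\|G(\omega)e_x\|^2\le\frac K{2|\omega|},\qquad \|1_{|h|\le E}\,e_x\|^2\le KE,\qquad |G(\omega)_{xy}|\le C\ln(2+1/|\omega|).\tag{S3}
$$

For the first bound, use $2|\omega|\|u\|\|hu\|\le\|(h\pm i\omega)u\|^2$ and duality. For the second, apply Eq. (8) on the range of the spectral projector. For the third, integrate $|E-i\omega|^{-1}$ against the spectral measures of $e_x$ and $e_y$, using the second bound.

The Fermi projector is $P=(1-\Gamma)/2$, where

$$
\Gamma=\operatorname{sgn}h=\frac1\pi\int_0^\infty[G(\omega)+G(-\omega)]\,d\omega .\tag{S4}
$$

**Lemma 3.** *Let $h$ be bounded and Hermitian and satisfy Eq. (8).*

*(a) If $h'$ is another such operator and $\|h-h'\|\le\eta$, then $|(\Gamma'-\Gamma)_{xy}|\le C\eta\ln(2+1/\eta)$.*

*(b) Let $h'=AhA^{\mathsf T}$, with $A$ possibly complex and $\eta=\|A-1\|_*$ small. Define $\Gamma'$ by Eq. (S4). Then $\Gamma'_{xy}$ is analytic in $A$, and $|(\Gamma'-\Gamma)_{xy}|\le C\eta$.*

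*Proof.* (a) For $|\omega|<\eta$, use the last bound in Eq. (S3). For larger $|\omega|$, the resolvent identity and the first bound give $|(G'-G)_{xy}|\le C\eta\min(|\omega|^{-1},\omega^{-2})$. Integrate over $\omega$.

(b) Put $Y=(A^{\mathsf T}A)^{-1}-1$. Since $\|\omega G\|\le1$,

$$
A^{\mathsf T}G'A=G+i\omega GY(1-i\omega GY)^{-1}G .
$$

By Eq. (S3), the entries of the last term are $O(\eta)$. Hence $|(G'-G)_{xy}|\le C\eta\ln(2+1/|\omega|)$. The same formula gives $\|G'\|\le C/|\omega|$, so $\|G'-G\|\le C\eta/\omega^2$. These bounds are integrable at $0$ and $\infty$ respectively, uniformly in $A$. This proves both claims. ∎

Apply (b) with $A=\mathcal D(\varphi+z)\mathcal D(\varphi)^{-1}$ for small complex $z$. It shows that the coefficients of $M$ are bounded and analytic in a strip, locally uniformly in $W$. So $UM$ is an allowed perturbation in Lemma 1.

Varying $W$ along the critical line in the same way shows that $\kappa$ is analytic. The shift $\varphi\to\varphi+\pi$ shows that $\kappa$ and $m_c$ are even. Part (a) gives the continuity of the $U=0$ magnetization stated in the main text.

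### C. Stability of the many-body gap

We prove Theorem 2. The tree expansion and Wick-ordered flow are standard [15,16], and the passage from time decay to a gap follows Ref. [6]. The additional point is that Eq. (8) supplies all the scale bounds without Fourier analysis on the lattice.

Fix $L$ and a large inverse temperature $\beta$. Put $d(\tau)=\mathrm{dist}(\tau,\beta\mathbb Z)$ and $\rho=\Delta/4$. Constants in this section depend only on $K$.

**Scale decomposition.** The free propagator is $\mathcal C(\tau)=f(\tau,h)$, where

$$
f(\tau,E)=\frac{e^{-\tau E}}{1+e^{-\beta E}}\quad(0<\tau<\beta),\qquad f(\tau,E)=-\frac{e^{-\tau E}}{1+e^{\beta E}}\quad(-\beta<\tau\le0).
$$

Choose scales $\Lambda_n=2^{-n}\Lambda_0$ for $0\le n\le n_*$, with $K\le\Lambda_0\le2K$ and $\Lambda_{n_*}=\Delta$. Take a smooth $\zeta\ge0$ supported in $[1/2,2]$ with $\sum_{n\in\mathbb Z}\zeta(2^ny)=1$ for $y>0$. Then

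$$
\mathcal C=\sum_{n=0}^{n_*}\mathcal C_n,\qquad \mathcal C_n=f(\tau,h)\,\zeta(|h|/\Lambda_n).
$$

**Determinant bound.** Consider a $k\times k$ determinant with entries $(u_i\cdot u'_j)\,\mathcal C_n(\tau_i-\tau_j')_{x_iy_j}$, where $u_i,u_j'$ are unit vectors. Up to sign, it is a time-ordered thermal expectation in the free system $h\otimes1$. The $2k$ fermion operators belong to vectors of the form $\zeta(|h|/\Lambda_n)^{1/2}e_x\otimes u$.

As in Ref. [17], Hölder's inequality for Schatten norms bounds this expectation by the product of the operator norms. By Eq. (S3), the determinant is at most $g_n^{2k}$ in modulus, where

$$
g_n^2=2K\Lambda_n .
$$

**Decay bound.** Fix $\tau$, write $\Lambda=\Lambda_n$, and put $F(E)=f(\tau,E)\zeta(|E|/\Lambda)$. Direct differentiation gives

$$
|F^{(k)}|\le CD\Lambda^{-k}\quad(k\le3),\qquad D=e^{-\Lambda d(\tau)/3}.
$$

Write $F(h)=\Phi(h)G$, with $G=G(\Lambda)$ and $\Phi(E)=(E-i\Lambda)F(E)$. Let $Z$ be multiplication by the distance from $x$, so that $\|[Z,h]\|\le C$.

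We have $\|\Phi(h)\|\le CD\Lambda$. Fourier transforming $\Phi$ and using $\|[Z,e^{ish}]\|\le C|s|$ gives $\|[Z,\Phi(h)]\|\le CD$. Since $Ze_x=0$,

$$
ZF(h)e_x=[Z,\Phi(h)]Ge_x-\Phi(h)G[Z,h]Ge_x .
$$

Equation (S3) now yields $\|(1+\Lambda Z)F(h)e_x\|\le CD\Lambda^{1/2}$. Since $\sum_y(1+\Lambda Z_y)^{-2}\le C/\Lambda$, Cauchy–Schwarz gives $\sum_y|F(h)_{yx}|\le CD$. The matrix $F(h)$ is Hermitian, so its rows obey the same bound. Because $\rho\le\Lambda_n/4$,

$$
\Omega_n:=\sup_x\int_0^\beta d\tau\,e^{\rho d(\tau)}\sum_y|\mathcal C_n(\tau)_{xy}|\le C/\Lambda_n .
$$

**One integration step.** Consider even Grassmann functionals

$$
\mathcal V=\sum_{k\ge2}\int v_k(X_1,\dots,X_k)\,\xi_{X_1}\cdots\xi_{X_k},\qquad X=(\tau,x,\pm).
$$

The kernels are antisymmetric measures, invariant under antiperiodic time translations. Constant terms are always dropped. Define

$$
|v_k|=\sup_{X_1}\int|v_k|\,e^{\rho\max_{i,j}d(\tau_i-\tau_j)}dX_2\cdots dX_k,\qquad \|\mathcal V\|_\ell=\sum_k|v_k|\,\ell^k .
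$$

Let $\mathcal E_n$ be Gaussian convolution with covariance $\mathcal C_n$, and put $\mathcal R_n\mathcal V=-\ln\mathcal E_ne^{-\mathcal V}$.

**Lemma 4.** *One has $\|\mathcal E_n\mathcal V\|_\ell\le\|\mathcal V\|_{\ell+g_n}$. If $8\Omega_ng_n^{-2}\|\mathcal V\|_{\ell+2g_n}\le1$, then*

$$
\|\mathcal R_n\mathcal V-\mathcal E_n\mathcal V\|_\ell\le8\Omega_ng_n^{-2}\|\mathcal V\|_{\ell+2g_n}^2 .
$$

*Proof.* This is a version of the estimate in Ref. [15]. We drop the index $n$. In $\mathcal E\mathcal V$, each leg is either external, with weight $\ell$, or contracted, with weight $g$. This gives the first bound.

The fermionic tree formula [15] writes the $p$th cumulant as a sum over trees on $p$ vertices. Each edge contracts one leg from each of its endpoints. The remaining legs are external or enter a determinant of the form bounded above, averaged over a probability measure.

A vertex with $k$ legs and tree degree $d_i$ contributes at most

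$$
|v_k|\,\frac{k!}{(k-d_i)!}(\ell+g)^{k-d_i}\le d_i!\,g^{-d_i}\,|v_k|\,(\ell+2g)^k .
$$

The time weight is at most the product of the vertex and edge weights. Integrating from the leaves toward the fixed leg therefore costs $\Omega^{p-1}$. Cayley's formula gives

$$
\sum_{\rm trees}\prod_id_i!=(p-2)!\binom{3p-3}{p-2}\le(p-2)!\,8^{p-1}.
$$

The $p$th term of $\mathcal R\mathcal V$ thus has norm at most $(8\Omega g^{-2})^{p-1}\|\mathcal V\|_{\ell+2g}^p/[p(p-1)]$. Sum over $p\ge2$. ∎

**The flow.** Let $\mathcal W_n$ be the quartic part of $V$, integrated over time and Wick ordered with respect to $\sum_{k\ge n}\mathcal C_k$. Then $\mathcal E_n\mathcal W_n=\mathcal W_{n+1}$.

Set $\ell_n=10g_n$. The equal-time entries of $\sum_{k\ge n}\mathcal C_k$ are at most $2g_n^2$, so $\|\mathcal W_n\|_{\ell_n}\le C\ell_n^4$.

Let $\mathcal V_0$ represent the perturbation $c^\dagger wc+U{:}V{:}_P$, and put $\mathcal V_{n+1}=\mathcal R_n\mathcal V_n$. Write

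$$
\mathcal V_n=U\mathcal W_n+\mathcal Y_n,\qquad y_n=\|\mathcal Y_n\|_{\ell_n}/\ell_n^2 .
$$

The remainder $\mathcal Y_0$ is quadratic. It consists of $w$ and the difference between thermal and ground-state Wick ordering. Hence $y_0\le C\|w\|_*+o(1)$ as $\beta\to\infty$.

The linear map $\mathcal E_n$ does not increase the rescaled norm:

$$
\|\mathcal E_n\mathcal Y_n\|_{\ell_{n+1}}/\ell_{n+1}^2\le y_n .
$$

Indeed, it leaves the quadratic part of $\mathcal Y_n$ unchanged. For degree $k\ge4$, Lemma 4 gives the relative factor $2(2^{-1/2}+1/10)^k<1$.

Since $\ell_{n+1}+2g_n\le\ell_n$, the second part of Lemma 4 gives a constant $C_1$ with

$$
y_{n+1}\le y_n+C_1\left(U^2\Lambda_n+y_n^2/\Lambda_n\right),\tag{S5}
$$

provided $C_1(|U|+y_n/\Lambda_n)\le1$.

Let $\eta=1/(8C_1)$. The hypothesis of Theorem 2, with $C$ and $\beta$ large, ensures

$$
y_0\le\eta\Delta/4,\qquad 2C_1\Lambda_0U^2\le\eta\Delta/2,\qquad C_1|U|\le1/2 .
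$$

Suppose $y_k\le\eta\Delta$ for all $k\le n$. Using $\sum_k\Lambda_k\le2\Lambda_0$ and $\sum_k\Lambda_k^{-1}\le2/\Delta$, Eq. (S5) gives

$$
y_{n+1}\le y_0+2C_1\Lambda_0U^2+2C_1\eta^2\Delta\le\eta\Delta .
$$

The induction closes. Every kernel of the final functional $\mathcal V_{n_*+1}$ has finite weighted norm, uniformly for large $\beta$.

**From decay to a gap.** Multiply the perturbation by a complex number $z$. After enlarging $C$, all estimates hold for $|z|\le2$, so the final kernels are analytic for $|z|<2$.

Order by order in $z$, the successive integrations combine into one integration with covariance $\mathcal C$. Attach $\mathcal C$ to each leg of the final kernels, and add the free two-point function. This reproduces the Dyson series of the connected thermal correlation functions. The true functions are real analytic in $z$, so the two agree at $z=1$.

We have $|\mathcal C(\tau)_{xy}|\le e^{-\Delta d(\tau)}$. Any connected function with arguments at both times $0$ and $\tau$ is therefore bounded by a $\beta$-independent multiple of $e^{-\rho d(\tau)}$. Expanding operators into normal-ordered monomials, and moments into connected functions, gives

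$$
|\langle Q(\tau)Q^\dagger\rangle_\beta-\langle Q\rangle_\beta\langle Q^\dagger\rangle_\beta|\le C_{Q,L}\,e^{-\rho\tau},\qquad 0<\tau\le\beta/2 .
$$

Take $Q=|0\rangle\langle1|$, where $|0\rangle,|1\rangle$ are orthonormal eigenvectors for the two lowest energies, counted with multiplicity. The left side is at least $4^{-L}e^{-\tau(E_1-E_0)}$. Letting $\beta$ and then $\tau$ tend to infinity gives $E_1-E_0\ge\rho$. This proves Theorem 2. ∎

### D. Phase boundary, Berry phase and pumping

Wick's rule gives $V={:}V{:}_P+c^\dagger\Sigma[P]c+\text{const}$. With $y\sim x$ denoting adjacent sites of equal spin, the nonzero entries of $\Sigma$ are

$$
\Sigma[P]_{xx}=\sum_{y\sim x}(P_{yy}-\tfrac12),\qquad \Sigma[P]_{xy}=-P_{xy}\quad(y\sim x).
$$

For the critical projector $P_c$, the two spin-diagonal blocks of $\Gamma$ are $S$ and $-S$. Hence $\Sigma[P_c]=\sigma_z\otimes M$.

**The reference operator.** First suppose that $\delta=|m_z-m_c|+|U|$ is small, and that $|\mu|\ge C_0U^2$ with $C_0$ large. Then $\delta\le C(|\mu|+|U|)$, so $\delta^2/|\mu|$ is as small as we wish.

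On the chain, let $h_*$ have off-diagonal block $q+UM$. Lemma 1 gives $h_*=\mathcal D_*h_\lambda\mathcal D_*^{\mathsf T}$. Equations (S2) and (7) give

$$
\lambda-1=\langle\chi_0\psi_0\rangle\,\mu+O(\delta^2).\tag{S6}
$$

Thus $\lambda-1$ is comparable to $\mu$ and has the same sign.

Compare $h_*$ with $h_c$ through the intermediate operator $\mathcal D_*h_1\mathcal D_*^{\mathsf T}$, where $h_1$ is $h_\lambda$ at $\lambda=1$. This operator is within $C|\mu|$ of $h_*$. It also equals $Ah_cA^{\mathsf T}$ with $\|A-1\|_*\le C\delta$. The two parts of Lemma 3 yield

$$
|(P_*-P_c)_{xy}|\le C\left(\delta+|\mu|\ln(1/|\mu|)\right).\tag{S7}
$$

**Passing to the ring.** Define $h_*^L$ by the right side of Eq. (S1), using the same functions on sites $1,\dots,L$ and the twisted cyclic shift $T$. Since $\mathrm{dist}(L\alpha,\mathbb Z)\to0$, its entries differ by $o(1)$ from those of the ring version of $h+U\sigma_z\otimes M$.

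The bound on products of $s$ persists, so $B^{-1}$ stays bounded. By Lemma 2, on long rings $h_*^L$ satisfies Eq. (8) and has a gap $\Delta=|\mu|/C$.

Approximate the sign function uniformly by a polynomial on $\Delta\le|E|\le K$. The near-diagonal entries of a polynomial involve only finitely many coefficients. Hence the near-diagonal entries of $P_*^L$ differ by $o(1)$ from those of $P_*$ at the corresponding phase, apart from the twist factor. All these errors are uniform when $|\mu|$ is bounded below.

**The gap.** Up to a constant,

$$
H=c^\dagger(h_*^L+w)c+U\,{:}V{:}_{P_*^L},\qquad w=h+U\Sigma[P_*^L]-h_*^L .
$$

By Eq. (S7),

$$
\|w\|_*\le C|U|\left(\delta+|\mu|\ln(1/|\mu|)\right)+o(1).
$$

Since $|U|\le\sqrt{|\mu|/C_0}$, the ratio $(U^2+\|w\|_*)/\Delta$ is as small as required when $C_0$ and $L$ are large and $\delta$ is small.

Theorem 2 therefore applies to the whole interpolation

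$$
H_z=(1-z)\,c^\dagger h_*^Lc+zH,\qquad 0\le z\le1 .
$$

By continuity the unique ground state has $N=L$, as it does at $z=0$. This proves the gap bound near the boundary.

On the rest of $\mathcal K$, $|m_z-m_c|$ is bounded below. There we take $h_*=h$, whose gap is bounded below by Lemmas 1 and 2. Then $\|w\|_*\le C|U|+o(1)$, and the same argument applies for small $U_0$.

**The Berry phase.** For every twist, $H_z$ is invariant under the antiunitary map $c_{j\uparrow}\to c^\dagger_{j\downarrow}$, $c_{j\downarrow}\to c^\dagger_{j\uparrow}$. This forces $\gamma=-\gamma \bmod 2$ [18]. So $\gamma\in\{0,1\}$, and it is independent of $z$.

At $z=0$, the occupied orbitals are $(-Oe_j,e_j)/\sqrt2$, where $O$ is now the unitary polar factor of the off-diagonal block $q_*^L$. Hence $\gamma$ is the winding number of $\det q_*^L(\theta)$ modulo 2. By Eq. (S1), this determinant is a nonzero constant times

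$$
\Big(1-e^{-i\theta}\prod_js_j\Big)\left(\lambda^L-e^{i\theta}\right).
$$

Since $|\prod_js_j|<1$, the winding number is $1$ for $\lambda<1$ and $0$ for $\lambda>1$. This proves Theorem 1, except for the sign of $\kappa$.

**Proof of Corollary 3.** Use the reference operator $h_*+\nu\sigma_x$, whose square is $h_*^2+\nu^2$. Now $\delta^2/R$ is small, so Eq. (S6) gives a gap of at least $R/C$. Lemma 2 gives Eq. (8), and Eq. (S7) holds with $R$ in place of $|\mu|$. The interpolation to free fermions is therefore gapped on the whole torus and preserves the Chern number.

For $\nu\ge0$, the free occupied space projects isomorphically onto the $\sigma_x=-1$ component. For $\nu\le0$, it projects isomorphically onto the $\sigma_x=+1$ component. These projections trivialize the ground-state bundle over the two halves of the torus. On the two circles $\nu=0$, the transition function is $\det(-O)$. Its winding numbers there are $1$ and $0$, so the Chern number is $\pm1$. ∎

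### E. Sign of the interaction shift and the two limits

**Positivity of $\kappa$.** Since $\chi,\psi>0$, it suffices to prove $S_{jj}>0$ and $S_{j,j+1}\le0$.

Restrict $q_c$ to a finite open interval and call the result $\tilde q$. Its principal minors equal those of the positive definite matrix $h_{\rm AM}+m_c$. They are positive and nondecreasing in each $m_j$. In particular $m_j>0$, which gives $m_c>W$.

Every nonzero minor of a tridiagonal matrix is a product of off-diagonal entries and principal minors on intervals. By the Cauchy–Binet formula, $\det(\tilde q^{\mathsf T}\tilde q+\omega^2)$ is a sum of squared minors with nonnegative coefficients. Therefore

$$
[\tilde q(\tilde q^{\mathsf T}\tilde q+\omega^2)^{-1}]_{jj}=\tfrac12\,\partial_{m_j}\ln\det(\tilde q^{\mathsf T}\tilde q+\omega^2)\ge0 .
$$

This inequality passes to the infinite chain by strong convergence. There the left side behaves as $m_j/\omega^2>0$ for large $\omega$. Its integral over $\omega>0$ is $\pi S_{jj}/2$, so $S_{jj}>0$.

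Next let the hopping $t$ take a separate value $t_j$ on each bond. By the Jordan–Wigner solution [19], $-\frac12\mathrm{Tr}|\tilde q|$ is the ground-state energy of

$$
\tfrac12\sum_jm_j\sigma_j^z-\sum_j\left(t_j\sigma_j^+\sigma_{j+1}^-+t_s\sigma_j^+\sigma_{j+1}^++\mathrm{H.c.}\right).
$$

All off-diagonal entries of this matrix are nonpositive. By the Perron–Frobenius theorem, its lowest energy is nonincreasing in $t_j$. With $\tilde O$ the polar factor of $\tilde q$, this gives

$$
-(\tilde O_{j,j+1}+\tilde O_{j+1,j})=\partial_{t_j}\mathrm{Tr}|\tilde q|\ge0 .
$$

Since $h_c$ has no kernel, $\tilde O\to O$ strongly as the interval grows. Hence $S_{j,j+1}\le0$, and $\kappa>0$. This completes the proof of Theorem 1. ∎

**The clean limit.** At $W=0$, the zero modes are constant and

$$
q_c(k)=4\sin\tfrac k2\left(t\sin\tfrac k2-it_s\cos\tfrac k2\right).
$$

Equation (7) becomes

$$
\kappa_0=\int_0^{2\pi}\frac{dk}{2\pi}\,(1-\cos k)\,\mathrm{Re}\,\frac{q_c(k)}{|q_c(k)|},
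$$

which is Eq. (6).

**The noninteracting limit.** On the critical line, expand $r=a+Wr_1+W^2r_2+\cdots$ in $r=m-ab/r_-$. The first order is $r_1=\cos\varphi+(b/a)(r_1)_-$, so

$$
\langle r_1^2\rangle=\frac{a^2}{2|a-be^{2\pi i\alpha}|^2}.
$$

The mean of the second order gives $(1-b/a)\langle r_2\rangle=c_2-b\langle r_1^2\rangle/a^2$. The condition $\langle\ln r\rangle=\ln a$ gives $\langle r_2\rangle=\langle r_1^2\rangle/(2a)$. Hence $c_2=(a+b)\langle r_1^2\rangle/(2a^2)$, which is Eq. (5).

Finally, $\ln\det$ is concave on positive definite matrices. So $\langle\ln r\rangle$ is jointly concave in $(m_z,W)$, and $m_c$ is convex. Since $m_c$ is even and $c_2>0$, we have $m_c'(W)>0$ for $W>0$, as used in Corollary 2.
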